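\documentclass[reqno]{amsproc}
\usepackage{amsmath,amssymb,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{df}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\tr}{tr}
\newcommand*{\natu}{\mathbb{N}}
\newcommand*{\zbb}{\mathbb{Z}}
\newcommand*{\rbb}{\mathbb{R}}
\newcommand*{\cbb}{\mathbb{C}}
\newcommand*{\fbb}{\mathbb{F}}
\newcommand*{\cscr}{\mathscr{C}}
\newcommand*{\oscr}{\mathscr{O}}
\newcommand*{\pscr}{\mathscr{P}}
\newcommand*{\sscr}{\mathscr{S}}
\newcommand*{\tscr}{\mathscr{T}}
\newcommand*{\Le}{\leqslant}
\newcommand*{\Ge}{\geqslant}

\begin{document}

\title[Equipartitions of quantum channels]
{Equipartitions of quantum channels: the
Ruskai--Audenaert conjecture up to a factor of two}
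\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 81P47, 46L07, 15B48;
Secondary 52A20, 55M20}

\keywords{Quantum channel, Choi rank, generalized
extreme point, positive operator valued measure,
equipartition, Borsuk--Ulam theorem}

\begin{abstract}
Ruskai and Audenaert conjectured in 2007 that every
quantum channel from $M_d$ to $M_n$ is the arithmetic
mean of $n$ channels of Choi rank at most $d$. We
prove this for all $d$ and $n$ with $2d$ in place of
$d$. The conjecture itself remains open. More
generally, for every prescribed number of summands we
determine the least possible Choi rank up to a factor
of two. We deduce that every channel is within
$\varepsilon$, in the diamond norm, of a mean of
$O(n/\varepsilon^4)$ channels of Choi rank at most
$d$, and that the conjecture holds for channels of
Choi rank at most $d+n/2$. The proofs rest on a
vanishing theorem for the cohomology of the space of
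positive operator valued measures with bounded ranks.
An example shows that the loss of a constant factor
cannot be avoided if only the input dimension and the
Choi rank of the channel are taken into account.
\end{abstract}

\maketitle

\section{Introduction}
Throughout, $\natu=\{1,2,\ldots\}$ and
$\zbb_+=\natu\cup\{0\}$. We write $M_d$ for the
algebra of complex $d\times d$ matrices, $M_d^+$ for
its cone of positive semidefinite matrices, and $I$
for an identity matrix. A \emph{mean} is a convex
combination with equal weights; its terms need not be
distinct.

A classical theorem of A. Horn \cite{Horn54} implies
that every $A\in M_n^+$ of trace one can be written as
\begin{align}\label{horn}
A=\frac1n\sum_{i=1}^n x_ix_i^*
\quad\text{with unit vectors } x_1,\ldots,x_n\in\cbb^n
\end{align}
(see \cite[Section~2]{Rus07}). Thus every state is a
mean of as few pure states as its dimension permits.
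It is natural to ask whether the same is true of
quantum channels.

\begin{df}
A \emph{channel} is a completely positive trace
preserving linear map $\varPhi\colon M_d\to M_n$. Its
\emph{Choi rank} is the least number $N$ of terms in a
representation $\varPhi(x)=\sum_{a=1}^N A_axA_a^*$. A
channel of Choi rank at most $d$ is called
\emph{generalized extreme}.
\end{df}

By Choi's theorem \cite{Choi75}, the extreme points of
the convex set of channels from $M_d$ to $M_n$ are
generalized extreme. In fact the generalized extreme
channels form the closure of the set of extreme points
\cite[Theorem~1]{Rus07}. A generic channel has Choi
rank $nd$, so at least $n$ generalized extreme
channels are needed to represent it. Carath\'eodory's
theorem gives a representation with $d^2(n^2-1)+1$
terms. Supported by numerical experiments, M. B.
Ruskai and K. Audenaert proposed that the lower bound
is the truth.

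\begin{conj}[{\cite[Conjectures~2--5]{Rus07}; see also
\cite[Conjecture~1]{KW26}}]\label{RA}
Every channel $\varPhi\colon M_d\to M_n$ is a mean of
$n$ generalized extreme channels.
\end{conj}

This is the \emph{strong} form of the conjecture; the
\emph{weak} form allows arbitrary weights. The case
$d=1$ is \eqref{horn}. The case $n=2$ follows from an
argument of S. Szarek, based on the fact that a
contractive square matrix is a mean of two unitaries
(see \cite{RSW02,Rus07}). Recently N. Kumar and M. M.
Wolf \cite{KW26} proved the strong form for $d=2$, for
classical-to-quantum and quantum-to-classical
channels, and for a set of channels with nonempty
interior in all dimensions. They proved the weak form
for $d=n=3$ by means of equivariant cohomology. They
also improved the Carath\'eodory bound and showed that
every channel is a mean of some number of generalized
extreme channels.

The conjecture has an operational meaning. A channel
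of Choi rank $r$ is an isometry followed by discarding
an environment of dimension $r$. So
Conjecture~\ref{RA} says that one roll of a fair
$n$-sided die reduces the required environment from
dimension $nd$ to dimension $d$. We show that it
reduces it to dimension $2d$, which is one qubit more
than conjectured.

\section{Main results}\label{Sec.main}
As far as we know, it was not known whether
Conjecture~\ref{RA}, even in its weak form, holds with
the bound $d$ on the Choi rank replaced by $Cd$ for
some absolute constant $C$. Counting dimensions of
faces, as in Dobbins's theorem on barycenters in
polytope skeleta \cite{Dob15}, leads only to ranks of
order $d\sqrt n$. Our first result gives $C=2$, with
equal weights.

\begin{theorem}\label{two}
For all $d,n\in\natu$, every channel $\varPhi\colon
M_d\to M_n$ is a mean of $n$ channels of Choi rank at
most $2d-\lfloor d/n\rfloor$.
\end{theorem}

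This is one point on a trade-off between the number of
terms and their rank.

\begin{theorem}\label{trade}
Let $d,n,N,K\in\natu$ with $d\Le N$, and let
$\varPhi\colon M_d\to M_n$ be a channel of Choi rank
at most $N$. Then the following hold{\em :}
\begin{enumerate}
\item[(i)] $\varPhi$ is a mean of $K$ channels of Choi
rank at most $d+\lceil (N-d)/K\rceil$,
\item[(ii)] if no prime factor of $K$ exceeds $2d+1$,
then $\varPhi$ is a mean of $K$ channels of Choi rank
at most $d+\lfloor (N-d)/K\rfloor$.
\end{enumerate}
Moreover, if $\varrho(d,n,K)$ is the least $r$ such
that every channel from $M_d$ to $M_n$ is a mean of
$K$ channels of Choi rank at most $r$, then
\begin{align}\label{rho}
\max\Big\{d,\Big\lceil\frac{nd}{K}\Big\rceil\Big\}
\Le\varrho(d,n,K)\Le
d+\Big\lceil\frac{(n-1)d}{K}\Big\rceil.
\end{align}
\end{theorem}

The two sides of \eqref{rho} differ by a factor of at
most two, for all $d$, $n$ and $K$.

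One may instead insist on generalized extreme summands
and allow a small error. The number of terms is then
of the conjectured order $n$, whatever the value of
$d$. The error is measured in the diamond norm (see
Section~\ref{Sec.pre}).

\begin{theorem}\label{approx}
Let $\varepsilon\in(0,1]$. For every channel
$\varPhi\colon M_d\to M_n$ there exist $m\Le
162\,n/\varepsilon^4$ and generalized extreme channels
$\varPhi_1,\ldots,\varPhi_m$ such that
\begin{align}\label{diam}
\Big\|\varPhi-\frac1m\sum_{i=1}^m\varPhi_i
\Big\|_\diamond\Le\varepsilon.
\end{align}
For $\varPhi(x)=\frac1n\tr(x)I$, inequality
\eqref{diam} forces $m\Ge(1-\varepsilon/2)n$.
\end{theorem}

These results fall short of Conjecture~\ref{RA}, which
asserts that $\varrho(d,n,n)=d$. The conjecture would
follow if the bound in Theorem~\ref{trade}(i) could be
lowered to $\max\{d,\lceil N/K\rceil\}$. That
strengthening is false, and it fails by a constant
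factor (see Proposition~\ref{counter}).

Theorems~\ref{two} and~\ref{trade} are proved in
Section~\ref{Sec.proofs}, and Theorem~\ref{approx} in
Section~\ref{Sec.approx}.

\section{Topological equipartition of positive
matrices}\label{Sec.top}
Kumar and Wolf \cite{KW26} placed Conjecture~\ref{RA}
in the following framework: split a positive matrix
$P$ into $K$ positive summands of rank at most $r$ on
which a given continuous map $f$ with values in
$\rbb^k$ is constant. For prime $K$ and $\rk P\Le Kr$,
they parametrize such splittings by the flag manifold
$U(Kr)/U(r)^K$ and use its Fadell--Husseini index.
This solves the problem when $k\Le
2(K^{a+1}-1)/(K-1)$, where $K^a$ is the largest power
of $K$ dividing $r$ (see \cite[Theorem~1]{KW26}). In
particular, $k<4r$ is required, whereas trace
preservation amounts to $k=d^2$ constraints. The next
theorem handles that many constraints at an additive
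cost of about $d$ in the rank.

\begin{theorem}\label{equi}
Let $d,k,K,L,N\in\natu$ with $d\Le N$. Let $P\in
M_L^+$ have rank at most $N$, and let $f\colon
M_L^+\to\rbb^k$ be continuous. Assume that $K$ is
prime or that $f$ is the restriction of a real linear
map. Assume also that either
\begin{enumerate}
\item[(i)] $k\Le d^2+2d$ and
$r=d+\lceil(N-d)/K\rceil$, or
\item[(ii)] $k\Le d^2$, no prime factor of $K$ exceeds
$2d+1$, and $r=d+\lfloor(N-d)/K\rfloor$.
\end{enumerate}
Then there exist $P_1,\ldots,P_K\in M_L^+$ of rank at
most $r$ such that
\begin{align*}
P=P_1+\cdots+P_K\quad\text{and}\quad
f(P_1)=\cdots=f(P_K).
\end{align*}
\end{theorem}

The value of $r$ is optimal up to a factor of two.
Indeed, if $P=I\in M_N$ and $f$ is the compression to
a subspace of dimension $d$, then necessarily
$r\Ge\max\{d,\lceil N/K\rceil\}$.

We use the test map of \cite[Lemma~1]{KW26}. The
passage from prime to composite $K$ is as in
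\cite{Dob15,BFZ14,KW26}. The new ingredient is the
configuration space. In place of a flag manifold we
take the singular space of all positive operator
valued measures on $\cbb^N$ with $K$ outcomes of rank
at most $r$. We show that its reduced cohomology
vanishes up to a degree which is quadratic in the
surplus $Kr-N$ (see Theorem~\ref{acyc}).
Theorem~\ref{equi} is derived from this in
Section~\ref{Sec.proofs}.

\section{Applications of Theorems~\ref{trade}
and~\ref{equi}}
When the Choi rank is not too large, nothing is lost
in the rank of the summands.

\begin{theorem}\label{low}
Let $K\in\natu$ and let $\varPhi\colon M_d\to M_n$ be
a channel. Assume that either
\begin{enumerate}
\item[(i)] the Choi rank of $\varPhi$ is at most
$d+K/2$, or
\item[(ii)] the Choi rank of $\varPhi$ is less than
$d+K$, and no prime factor of $K$ exceeds $2d+1$.
\end{enumerate}
Then $\varPhi$ is a mean of $K$ generalized extreme
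channels.
\end{theorem}

With $K=n$, this proves the strong form of
Conjecture~\ref{RA} for all channels of Choi rank at
most $d+n/2$, and, if $n=d$, for all channels of Choi
rank less than $2d$. It also shows that an arbitrary
channel is a mean of $K$ generalized extreme channels
for every $K\Ge 2(n-1)d$.

Other linear constraints can be treated in the same
way. Part (i) below is the block matrix form of Horn's
lemma proposed in \cite[Conjecture~4]{Rus07}, with
$2d$ in place of $d$. A \emph{correlation matrix} is a
positive semidefinite matrix whose diagonal entries
are all equal to $1$.

\begin{theorem}\label{other}
Let $d,n,L\in\natu$.
\begin{enumerate}
\item[(i)] Every positive semidefinite block matrix
$[A_{ab}]_{a,b=1}^n$ with $A_{ab}\in M_d$ is a mean of
$n$ positive semidefinite block matrices of rank at
most $2d$, in each of which the diagonal blocks add up
to $\sum_a A_{aa}$.
\item[(ii)] Every unital channel on $M_d$ is a mean of
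$d$ unital channels of Choi rank less than
$(1+\sqrt2)d$.
\item[(iii)] Every complex $L\times L$ correlation
matrix is a mean of $\lfloor\sqrt L\rfloor+1$
correlation matrices of rank at most $2\lfloor\sqrt
L\rfloor$.
\end{enumerate}
\end{theorem}

Both theorems are proved in Section~\ref{Sec.app}.

\section{Prerequisites}\label{Sec.pre}
Let $e_{ab}$ denote the matrix units. The \emph{Choi
matrix} of a linear map $\varPhi\colon M_d\to M_n$ is
\begin{align*}
C_\varPhi=\sum_{a,b=1}^d e_{ab}\otimes\varPhi(e_{ab})
\in M_d\otimes M_n.
\end{align*}
The correspondence $\varPhi\mapsto C_\varPhi$ is a
linear bijection. Write $\tr_1$ and $\tr_2$ for the
partial traces over the first and the second factor.
Then $\varPhi(I)=\tr_1C_\varPhi$,
\begin{align}\label{choi}
\varPhi\text{ is a channel}\iff C_\varPhi\Ge0
\text{ and }\tr_2C_\varPhi=I,
\end{align}
and the Choi rank of a channel $\varPhi$ equals $\rk
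C_\varPhi$. The channels of Choi rank at most $r$ are
exactly the maps
\begin{align}\label{stine}
x\mapsto\tr_2(VxV^*),\quad\text{where }
V\colon\cbb^d\to\cbb^n\otimes\cbb^r
\text{ is an isometry}.
\end{align}
If $\varTheta$ is a difference of two channels from
$M_d$ to $M_n$, then its \emph{diamond norm} is
\begin{align}\label{dn}
\|\varTheta\|_\diamond=\max\big\{
\|(\mathrm{id}\otimes\varTheta)(\psi\psi^*)\|_1\colon
\psi\in\cbb^d\otimes\cbb^d,\ \|\psi\|=1\big\},
\end{align}
where $\|\cdot\|_1$ is the trace norm. For these
facts, see \cite{Choi75} and \cite[Chapters~2
and~3]{Wat18}.

Fix a field $\fbb$. For a locally compact Hausdorff
space $X$, let $H_c^*(X)$ be its sheaf cohomology with
compact supports and coefficients in $\fbb$. For
compact $X$, let $\widetilde H^*(X)$ be its reduced
cohomology. On compact semialgebraic sets, which are
triangulable, this agrees with singular cohomology.
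Put
\begin{align*}
\nu(X)=\inf\{i\in\zbb_+\colon H_c^i(X)\neq0\}
\in\zbb_+\cup\{\infty\}.
\end{align*}
Thus $\nu(\rbb^m)=m$,
$\nu([0,\infty))=\nu(\emptyset)=\infty$, and
$\nu(X)=0$ if $X$ is compact and nonempty. We need
four standard properties of $\nu$.

\begin{lemma}\label{nu}
Let $X$ and $Y$ be locally compact Hausdorff spaces.
\begin{enumerate}
\item[(i)] If $A\subseteq X$ is closed, then
$\nu(X)\Ge\min\{\nu(A),\nu(X\setminus A)\}$.
\item[(ii)] If $X$ is compact and contractible and
$A\subseteq X$ is closed and nonempty, then
$H_c^0(X\setminus A)=0$ and $H_c^{i+1}(X\setminus
A)\cong\widetilde H^i(A)$ for all $i\in\zbb_+$.
\item[(iii)] $\nu(X\times Y)=\nu(X)+\nu(Y)$.
\item[(iv)] If $g\colon X\to Y$ is continuous, then
$\nu(X)\Ge\inf_{y\in Y}\nu(g^{-1}(y))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (i) and (ii) follow from the exact sequence
\begin{align*}
\cdots\to H_c^i(X\setminus A)\to H_c^i(X)\to H_c^i(A)
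\to H_c^{i+1}(X\setminus A)\to\cdots,
\end{align*}
and (iii) follows from the K\"unneth formula
$H_c^*(X\times Y)\cong H_c^*(X)\otimes H_c^*(Y)$. For
(iv), use the Leray spectral sequence
$H_c^a(Y;R^bg_!\fbb)\Rightarrow H_c^{a+b}(X)$ and the
fact that the stalk of $R^bg_!\fbb$ at $y$ is
$H_c^b(g^{-1}(y))$. All of these can be found in
\cite{Bre97} and \cite[Chapter~II]{KS90}.
\end{proof}

We also need the following cohomological form of the
Borsuk--Ulam theorem. Its short proof is recalled in
Appendix~\ref{App}.

\begin{theorem}[cf.\ \cite{Dold83,Vol96}]\label{BU}
Let $p$ be a prime, $\fbb=\fbb_p$ and $m\in\natu$. Let
$G=\zbb/p\zbb$ act continuously on a nonempty compact
semialgebraic set $X$ such that $\widetilde H^i(X)=0$
for $0\Le i\Le m-1$. Let $W$ be a real orthogonal
representation of $G$ of dimension $m$ with no nonzero
fixed vector. Then every continuous equivariant map
$X\to W$ has a zero.
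\end{theorem}

\section{Preparations for the proof of
Theorem~\ref{equi}}\label{Sec.prep}
For $N\in\zbb_+$ and $K,r\in\natu$, set
\begin{align*}
\sscr(N,K)&=\big\{(Q_1,\ldots,Q_K)\in(M_N^+)^K\colon
Q_1+\cdots+Q_K=I\big\},\\
\pscr_r(N,K)&=\big\{Q\in\sscr(N,K)\colon
\rk Q_i\Le r\text{ for all }i\big\},\\
\oscr_r(N,K)&=\sscr(N,K)\setminus\pscr_r(N,K).
\end{align*}
The set $\sscr(N,K)$ of positive operator valued
measures is compact and convex, and $\pscr_r(N,K)$ is
a closed semialgebraic subset of it. For $N=0$, both
consist of a single point, and $\oscr_r(0,K)$ is
empty. The following vanishing theorem is the core of
the paper.

\begin{theorem}\label{acyc}
Let $d,r\in\natu$. For $N\in\zbb_+$ and $K\in\natu$,
put
\begin{align}\label{c}
c(N,K)=(2d+1)(Kr-N+1)-(K-1)d(d-1).
\end{align}
Then, over any field,
\begin{align}\label{goal}
\nu(\oscr_r(N,K))\Ge c(N,K).
\end{align}
Consequently, if $c(N,K)\Ge1$, then $\pscr_r(N,K)$ is
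nonempty and
\begin{align*}
\widetilde H^i(\pscr_r(N,K))=0,\quad
0\Le i\Le c(N,K)-2.
\end{align*}
\end{theorem}

Here $d$ is a free parameter. Choosing it close to
$(Kr-N)/(K-1)$ gives vanishing up to a degree of about
$(Kr-N)^2/(K-1)$.

The proof requires two lemmas. The first concerns the
cones
\begin{align*}
\cscr(M,j)=\{B\in M_M^+\colon\rk B\Le j\},
\quad M\in\natu,\ j\in\zbb_+.
\end{align*}
It is essentially known; see Vassiliev \cite{Vas92}
and Agrachev \cite{Agr11} for the homology of closely
related spaces of Hermitian matrices. We give a direct
argument.

\begin{lemma}\label{cone}
$\nu(\cscr(M,j))\Ge j(j+2)$ for all $M\in\natu$ and
$j\in\zbb_+$.
\end{lemma}

\begin{proof}
There is nothing to prove if $j=0$. If $j\Ge M$, then
$\cscr(M,j)=M_M^+$. The map sending a matrix to its
traceless part and its least eigenvalue is a
homeomorphism of $M_M^+$ onto
$\rbb^{M^2-1}\times[0,\infty)$. Hence
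$\nu(M_M^+)=\infty$ by Lemma~\ref{nu}(iii). These two
cases cover $M=1$.

We proceed by induction on $M$, and may assume that
$1\Le j\Le M-1$. A positive semidefinite matrix with
$B_{11}=0$ has zero first row and column. So the
closed set $A=\{B\in\cscr(M,j)\colon B_{11}=0\}$ is
homeomorphic to $\cscr(M-1,j)$, and $\nu(A)\Ge
j(j+2)$. Taking Schur complements, we can write each
element of $\cscr(M,j)\setminus A$ uniquely as
\begin{align*}
\begin{pmatrix}a&b^*\\ b&a^{-1}bb^*+B'\end{pmatrix},
\quad a>0,\ b\in\cbb^{M-1},\ B'\in\cscr(M-1,j-1),
\end{align*}
and every such triple $(a,b,B')$ occurs. Thus
$\cscr(M,j)\setminus A$ is homeomorphic to
$\rbb^{2M-1}\times\cscr(M-1,j-1)$. Since $M\Ge j+1$,
we get
\begin{align*}
\nu(\cscr(M,j)\setminus A)\Ge 2M-1+(j-1)(j+1)
\Ge j(j+2).
\end{align*}
Lemma~\ref{nu}(i) finishes the induction.
\end{proof}

The second lemma removes one outcome from a measure.

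\begin{lemma}\label{fibre}
Let $K\Ge2$, and let $E\subsetneq\cbb^N$ be a subspace
of dimension $t\Le r$. Then the set
\begin{align*}
F_E=\big\{Q\in\oscr_r(N,K)\colon\rk Q_1\Le r,\
\ker(I-Q_1)=E\big\}
\end{align*}
is homeomorphic to
$\cscr(N-t,r-t)\times\oscr_r(N-t,K-1)$.
\end{lemma}

\begin{proof}
Identify $E^\perp$ with $\cbb^{N-t}$. Let $Q\in F_E$.
Then $Q_1=I_E\oplus S$, where $S\Ge0$, the matrix
$I-S$ is positive definite, and $\rk S\Le r-t$. For
$i\Ge2$ we have $0\Le Q_i\Le I-Q_1$. Hence
$Q_i=0_E\oplus S_i$ with $S_i\Ge0$ and
$S_2+\cdots+S_K=I-S$. Put
\begin{align*}
B=S(I-S)^{-1},\qquad
R_i=(I-S)^{-1/2}S_i(I-S)^{-1/2},\quad 2\Le i\Le K.
\end{align*}
Then $B\in\cscr(N-t,r-t)$,
$R=(R_2,\ldots,R_K)\in\sscr(N-t,K-1)$ and $\rk R_i=\rk
Q_i$. Since $Q\notin\pscr_r(N,K)$ and $\rk Q_1\Le r$,
some $Q_i$ with $i\Ge2$ has rank greater than $r$.
That is, $R\in\oscr_r(N-t,K-1)$.

Conversely, given any such pair $(B,R)$, the formulas
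\begin{align*}
S=B(I+B)^{-1},\qquad
S_i=(I+B)^{-1/2}R_i(I+B)^{-1/2}
\end{align*}
define an element of $F_E$. The two constructions are
continuous and mutually inverse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{acyc}]
We prove \eqref{goal}, for all $N\in\zbb_+$, by
induction on $K$.

Let $K=1$. If $N\Le r$, then $\oscr_r(N,1)$ is empty.
If $N>r$, then $c(N,1)\Le0$. In both cases
\eqref{goal} holds.

Let $K\Ge2$, and assume \eqref{goal} for $K-1$. We
divide the argument into three steps.

{\sc Step 1.} \emph{Reduction to measures whose first
outcome has rank at most $r$.}

The set $Y=\{Q\in\sscr(N,K)\colon\rk Q_1\Le r\}$ is
compact and contains the point $Q^0=(0,\ldots,0,I)$.
It is contractible, because $(1-s)Q+sQ^0\in Y$ for all
$Q\in Y$ and $s\in[0,1]$. By Lemma~\ref{nu}(ii),
$\nu(\sscr(N,K)\setminus Y)=\infty$. The set
\begin{align*}
X=Y\cap\oscr_r(N,K)
\end{align*}
is closed in $\oscr_r(N,K)$, and its complement there
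is $\sscr(N,K)\setminus Y$. Hence, by
Lemma~\ref{nu}(i),
\begin{align}\label{s1}
\nu(\oscr_r(N,K))\Ge\nu(X).
\end{align}

{\sc Step 2.} \emph{Reduction to the sets $F_E$.}

The function $Q\mapsto\dim\ker(I-Q_1)$ is upper
semicontinuous on $X$, with values in
$\{0,\ldots,\min\{r,N\}\}$. Let $X_t$ be the set on
which it equals $t$. Then $\bigcup_{u\Ge t}X_u$ is
closed in $X$ for every $t$, so each $X_t$ is locally
compact. Repeated use of Lemma~\ref{nu}(i) gives
$\nu(X)\Ge\min_t\nu(X_t)$.

On $X_t$ the rank of $I-Q_1$ is constant. Therefore
$Q\mapsto\ker(I-Q_1)$ is a continuous map from $X_t$
to the Grassmannian of $t$-dimensional subspaces of
$\cbb^N$. Its fibre over $E\neq\cbb^N$ is $F_E$. Its
fibre over $E=\cbb^N$ is empty, since $Q_1=I$ forces
$Q_2=\cdots=Q_K=0$. By Lemma~\ref{nu}(iv),
\begin{align}\label{s2}
\nu(X)\Ge\inf\big\{\nu(F_E)\colon E\subsetneq\cbb^N,\
\dim E\Le r\big\}.
\end{align}

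{\sc Step 3.} \emph{The estimate for $F_E$.}

Let $E$ be as in \eqref{s2}, and put $t=\dim E$ and
$j=r-t$. Since
\begin{align*}
(K-1)r-(N-t)=Kr-N-j,
\end{align*}
definition \eqref{c} gives
\begin{align*}
c(N-t,K-1)=c(N,K)-(2d+1)j+d(d-1).
\end{align*}
Using Lemmas~\ref{fibre}, \ref{nu}(iii)
and~\ref{cone} and the induction hypothesis, we obtain
\begin{align*}
\nu(F_E)&\Ge j(j+2)+c(N-t,K-1)\\
&=c(N,K)+(j-d)(j-d+1)\Ge c(N,K),
\end{align*}
because a product of two consecutive integers is
nonnegative. Together with \eqref{s1} and \eqref{s2},
this proves \eqref{goal}.

Finally, let $c(N,K)\Ge1$. Since $\nu(\sscr(N,K))=0$,
inequality \eqref{goal} shows that
$\oscr_r(N,K)\neq\sscr(N,K)$. So $\pscr_r(N,K)$ is
nonempty, and the last assertion follows from
Lemma~\ref{nu}(ii).
\end{proof}

\begin{rem}
The range in Theorem~\ref{acyc} cannot be enlarged in
general. For $K=2$, $N=r+1$ and $d=r$, we have
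$c(N,K)=N^2-1$. The space $\pscr_r(N,2)$ consists of
the pairs $(Q,I-Q)$ in which $Q$ has least eigenvalue
$0$ and greatest eigenvalue $1$. Normalizing the
traceless part of $Q$ identifies it with a sphere of
dimension $N^2-2=c(N,K)-1$. \hfill$\diamondsuit$
\end{rem}

\section{Proofs of Theorems~\ref{equi}, \ref{trade}
and~\ref{two}}\label{Sec.proofs}

\begin{proof}[Proof of Theorem~\ref{equi}]
We consider two cases.

{\sc Case 1.} $K=p$ is prime.

We first check that the number \eqref{c} satisfies
\begin{align}\label{enough}
c(N,p)\Ge(p-1)k+1.
\end{align}
Under (i), we have $pr-N\Ge(p-1)d$, so
\begin{align*}
c(N,p)&\Ge(2d+1)\big((p-1)d+1\big)-(p-1)d(d-1)\\
&=(p-1)(d^2+2d)+2d+1.
\end{align*}
Under (ii), we have $pr-N\Ge(p-1)(d-1)$, so
\begin{align*}
c(N,p)&\Ge(2d+1)\big((p-1)(d-1)+1\big)-(p-1)d(d-1)\\
&=(p-1)d^2+(2d+2-p),
\end{align*}
and $2d+2-p\Ge1$. Thus \eqref{enough} holds in both
cases.

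Put $X=\pscr_r(N,p)$ and $m=(p-1)k$. By \eqref{enough}
and Theorem~\ref{acyc} with $\fbb=\fbb_p$, the set $X$
is nonempty and $\widetilde H^i(X)=0$ for $0\Le i\Le
m-1$. The group $\zbb/p\zbb$ acts by cyclic
permutations on $X$ and on
\begin{align*}
W=\big\{(w_1,\ldots,w_p)\in(\rbb^k)^p\colon
w_1+\cdots+w_p=0\big\}.
\end{align*}
The space $W$ has dimension $m$ and no nonzero fixed
vector.

Since $\rk P\Le N$, there is an $L\times N$ matrix $T$
with $P=TT^*$. The map
\begin{align*}
X\ni Q\longmapsto\Big(f(TQ_iT^*)-\frac1p\sum_{l=1}^p
f(TQ_lT^*)\Big)_{i=1}^p\in W
\end{align*}
is continuous and equivariant. By Theorem~\ref{BU}, it
vanishes at some $Q\in X$. The matrices $P_i=TQ_iT^*$
have all the required properties.

{\sc Case 2.} $f$ is linear and $K$ is arbitrary.

We use induction on $K$. For $K=1$ we have $r=N$ and
take $P_1=P$. Let $K=pK'$ with $p$ prime, and assume
(i). By Case~1, $P$ is a sum of $p$ positive
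semidefinite matrices of rank at most
\begin{align*}
N'=d+\lceil(N-d)/p\rceil\Ge d,
\end{align*}
on which $f$ is constant. By linearity, this constant
is $f(P)/p$. Apply the induction hypothesis to each of
these matrices, with $(N',K')$ in place of $(N,K)$. We
obtain $K$ summands in all. On each of them $f$ equals
$f(P)/K$, and their ranks are at most
\begin{align*}
d+\Big\lceil\frac{\lceil(N-d)/p\rceil}{K'}\Big\rceil
=d+\Big\lceil\frac{N-d}{K}\Big\rceil.
\end{align*}
Under (ii), the same argument applies with floors in
place of ceilings.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{trade}]
Apply Theorem~\ref{equi} to $P=C_\varPhi$ and to the
linear map $f=\tr_2$, which takes values in the real
space of Hermitian $d\times d$ matrices, of dimension
$k=d^2$. We get $C_\varPhi=P_1+\cdots+P_K$ with
$P_i\Ge0$, $\tr_2P_i=I/K$ and $\rk P_i\Le r$. By
\eqref{choi}, $KP_i$ is the Choi matrix of a channel
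$\varPhi_i$ of Choi rank at most $r$, and
$\varPhi=\frac1K\sum_i\varPhi_i$. This proves (i) and
(ii).

The upper bound in \eqref{rho} is (i) with $N=nd$. The
channel $x\mapsto\frac1n\tr(x)I$ has Choi rank $nd$,
so $K\varrho(d,n,K)\Ge nd$ by subadditivity of the
rank. The channel $x\mapsto\tr(x)e_{11}$ has Choi
matrix $I\otimes e_{11}$, of rank $d$. Any channel
occurring in a mean that represents it has Choi matrix
of the form $B\otimes e_{11}$, and $B=I$ by
\eqref{choi}. Hence $\varrho(d,n,K)\Ge d$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{two}]
Take $K=n$ in \eqref{rho} and note that
$\lceil(n-1)d/n\rceil=d-\lfloor d/n\rfloor$.
\end{proof}

\section{Proof of Theorem~\ref{approx}}
\label{Sec.approx}
A channel whose Choi rank only slightly exceeds $d$ is
close to a mean of a few generalized extreme channels.

\begin{lemma}\label{trunc}
Let $q\in\natu$ and $s\in\zbb_+$ satisfy $qs\Le d$,
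and let $\varPsi\colon M_d\to M_n$ be a channel of
Choi rank at most $d+s$. Then there are generalized
extreme channels $\varPsi_1,\ldots,\varPsi_q$ such
that
\begin{align*}
\Big\|\varPsi-\frac1q\sum_{i=1}^q\varPsi_i
\Big\|_\diamond\Le\sqrt{8/q}.
\end{align*}
\end{lemma}

\begin{proof}
Let $V\colon\cbb^d\to\cbb^n\otimes\cbb^{d+s}$
represent $\varPsi$ as in \eqref{stine}. Choose
mutually orthogonal subspaces $E_1,\ldots,E_q$ of
$\cbb^{d+s}$ of dimension $s$. Let $\varPi_i$ be the
orthogonal projection onto $\cbb^n\otimes E_i$, and
put $D_i=V^*\varPi_iV$. Then $D_i\Ge0$ and
$\sum_iD_i\Le I$.

The space $\cbb^n\otimes E_i^\perp$ has dimension
$nd\Ge d$. So the polar decomposition provides an
isometry $V_i\colon\cbb^d\to\cbb^n\otimes E_i^\perp$
with
\begin{align*}
(I-\varPi_i)V=V_i(I-D_i)^{1/2}.
\end{align*}
Since $\dim E_i^\perp=d$, the channel
$\varPsi_i(x)=\tr_2(V_ixV_i^*)$ is generalized
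extreme. We have
$V_i^*V=V_i^*(I-\varPi_i)V=(I-D_i)^{1/2}$, whence
\begin{align}\label{VV}
(V-V_i)^*(V-V_i)=2\big(I-(I-D_i)^{1/2}\big)\Le2D_i.
\end{align}

Let $\psi\in\cbb^d\otimes\cbb^d$ be a unit vector. The
partial trace does not increase the trace norm, and
$\|uu^*-vv^*\|_1\Le2\|u-v\|$ for unit vectors $u,v$.
By the Cauchy--Schwarz inequality and \eqref{VV},
\begin{align*}
\frac1q\sum_{i=1}^q\big\|\big(\mathrm{id}\otimes
(\varPsi-\varPsi_i)\big)(\psi\psi^*)\big\|_1
&\Le\frac2q\sum_{i=1}^q
\big\|\big(I\otimes(V-V_i)\big)\psi\big\|\\
&\Le2\Big(\frac2q\sum_{i=1}^q
\langle(I\otimes D_i)\psi,\psi\rangle\Big)^{1/2}
\Le\sqrt{8/q}.
\end{align*}
Now use \eqref{dn}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{approx}]
Put $q=\lceil8/\varepsilon^2\rceil$, so that $q\Le
9/\varepsilon^2$. Let $K$ be the power of $2$ with
$nq\Le K<2nq$. By Theorem~\ref{trade}(ii) with $N=nd$,
the channel $\varPhi$ is a mean of $K$ channels of
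Choi rank at most $d+s$, where
$s=\lfloor(n-1)d/K\rfloor\Le d/q$. Applying
Lemma~\ref{trunc} to each of them gives \eqref{diam}
with
\begin{align*}
m=Kq<2nq^2\Le162\,n/\varepsilon^4.
\end{align*}

For the last assertion, let
$\varPhi(x)=\frac1n\tr(x)I$, and let $\varPsi$ be a
mean of $m$ generalized extreme channels. The
orthogonal projection $\varPi$ onto the range of
$C_\varPsi$ has rank at most $md$, and $\tr
C_\varPsi=\tr C_\varPhi=d$. Taking a maximally
entangled vector in \eqref{dn}, we get
\begin{align*}
\|\varPsi-\varPhi\|_\diamond
\Ge\frac1d\|C_\varPsi-C_\varPhi\|_1
\Ge\frac1d\tr\big((2\varPi-I)(C_\varPsi-C_\varPhi)\big)
\Ge2\Big(1-\frac mn\Big).
\end{align*}
So \eqref{diam} implies $m\Ge(1-\varepsilon/2)n$.
\end{proof}

\section{Proofs of Theorems~\ref{low}
and~\ref{other}}\label{Sec.app}

\begin{proof}[Proof of Theorem~\ref{low}]
Under (ii), apply Theorem~\ref{trade}(ii) with
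$N=d+K-1$.

Assume (i), and put $N=d+\lfloor K/2\rfloor$. Call
$J\in\natu$ \emph{good} if every channel from $M_d$ to
$M_n$ of Choi rank at most $N$ is a mean of $J$
generalized extreme channels. The largest power of $2$
not exceeding $K$ is greater than $N-d$, so it is good
by Theorem~\ref{trade}(ii). It remains to show that
$J+1$ is good whenever $J$ is.

Let $\varPsi$ have Choi rank at most $N$, and write
$\varPsi=\frac1J\sum_{i=1}^J\varPsi_i$ with
generalized extreme $\varPsi_i$. The map
\begin{align*}
\varPsi'=\frac1J\big((J+1)\varPsi-\varPsi_1\big)
\end{align*}
is a convex combination of the $\varPsi_i$, hence a
channel. Since $C_{\varPsi'}\Le\frac{J+1}JC_\varPsi$,
its Choi rank is at most $N$. So $\varPsi'$ is a mean
of $J$ generalized extreme channels, and
$\varPsi=\frac1{J+1}(\varPsi_1+J\varPsi')$ is a mean
of $J+1$ of them.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{other}]
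In each case we apply Theorem~\ref{equi}(i) to a
linear map $f$ and multiply the resulting summands by
$K$.

(i) Let $f$ be the sum of the diagonal blocks, and
take $k=d^2$, $N=nd$ and $K=n$.

(ii) Let $P$ be the Choi matrix of the channel and
$f=(\tr_1,\tr_2)$, so that $k=2d^2$. Put
$\delta=\lfloor\sqrt2\,d\rfloor$. Then
$k\Le\delta^2+2\delta$ and $d\Le\delta\Le d^2$. Use
Theorem~\ref{equi}(i) with $\delta$ in place of $d$,
with $N=d^2$ and with $K=d$. The ranks are at most
$\delta+\lceil(d^2-\delta)/d\rceil\Le\delta+d-1$.

(iii) Let $f$ be the diagonal of the matrix, and take
$k=N=L$, $d=\lfloor\sqrt L\rfloor$ and $K=d+1$. Then
$L\Le d^2+2d$, so $\lceil(L-d)/K\rceil\Le d$.
\end{proof}

\section{Counterexamples via common eigenspaces}
For $N=Kd$, Theorem~\ref{trade} gives $K$ summands of
Choi rank at most $2d$, while subadditivity of the
rank would allow $d$. We show that $d$ cannot be
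reached in general. The reason is that trace
preservation can force all the summands to share an
eigenspace.

\begin{prop}\label{counter}
Let $d,K,s\in\natu$ satisfy $K\Ge2$ and $2Ks\Le d$.
Then there is a channel $\varPhi\colon M_d\to
M_{Kd^2}$ of Choi rank $Kd$ with the following
property. Whenever $\varPhi$ is a convex combination
of at most $K$ channels, one of them has Choi rank at
least $d+(1-1/K)s$.
\end{prop}

\begin{proof}
Put $N=Kd$ and fix a subspace $E\subseteq\cbb^N$ of
dimension $s$. Let $\tscr$ be the real space spanned
by $I$ and by the Hermitian matrices whose compression
to $E^\perp$ is zero. Then
\begin{align*}
\dim\tscr=2Ns-s^2+1\Le2Ns\Le d^2.
\end{align*}
Choose a basis $H_1,\ldots,H_l$ of the space of
traceless elements of $\tscr$. Since $l\Le d^2-1$, we
can also choose linearly independent traceless
Hermitian matrices $G_1,\ldots,G_l\in M_d$. For
$\eta>0$, define a unital map $\varLambda\colon M_N\to
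M_d$ by
\begin{align*}
\varLambda(Z)=\frac{\tr Z}{N}I+
\eta\sum_{u=1}^l\tr(H_uZ)G_u.
\end{align*}
If $Z=Z^*$ and $\varLambda(Z)=0$, then $\tr(HZ)=0$ for
all $H\in\tscr$. Hence
\begin{align}\label{kill}
Z=Z^*,\ \varLambda(Z)=0\implies Z|_E=0.
\end{align}

The Hermitian block matrix
$[\varLambda(e_{ab})]_{a,b=1}^N$ tends to $I/N$ as
$\eta\to0$. Fix $\eta>0$ for which it is positive
definite. Let
$A_1,\ldots,A_N\colon\cbb^d\to\cbb^{Nd}$ be the block
columns of its square root. They are linearly
independent, and $A_a^*A_b=\varLambda(e_{ab})$. In
particular $\sum_aA_a^*A_a=I$. Thus
$\varPhi(x)=\sum_aA_axA_a^*$ is a channel of Choi rank
$N$.

Let $\varPhi=\sum_{i=1}^J\lambda_i\varPhi_i$ be a
convex combination of channels, with $J\Le K$ and all
$\lambda_i>0$. Since $0\Le\lambda_iC_{\varPhi_i}\Le
C_\varPhi$ and the $A_a$ are linearly independent,
there are unique $Q_i\in M_N^+$ such that
\begin{align*}
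\lambda_i\varPhi_i(x)=
\sum_{a,b=1}^N(Q_i)_{ab}A_bxA_a^*.
\end{align*}
They satisfy $\sum_iQ_i=I$, and $\rk Q_i$ is the Choi
rank of $\varPhi_i$. As $\varPhi_i$ preserves the
trace, $\varLambda(Q_i)=\lambda_iI$. Applying
\eqref{kill} to $Z=Q_i-\lambda_iI$, we get
$Q_i=\lambda_iI_E\oplus Q_i'$, where
$\sum_iQ_i'=I_{E^\perp}$. Some $Q_i'$ has rank at
least $(N-s)/K$, and for this $i$,
\begin{align*}
\rk Q_i\Ge s+\frac{N-s}{K}=d+\Big(1-\frac1K\Big)s.
\tag*{\qedhere}
\end{align*}
\end{proof}

\begin{rem}
If $4$ divides $d$, then $K=2$ and $s=d/4$ give a
channel of Choi rank $2d$ which is not a convex
combination of two channels of Choi rank less than
$9d/8$. This does not contradict Conjecture~\ref{RA},
because the output dimension is much larger than $K$.
It does show that a proof of the conjecture must use
the output dimension $n$ in some way other than
through the bound $nd$ on the Choi rank.
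\hfill$\diamondsuit$
\end{rem}

\appendix
\section{The Borsuk--Ulam theorem for acyclic
spaces}\label{App}

\begin{proof}[Proof of Theorem~\ref{BU}]
Suppose that some continuous equivariant map $X\to W$
has no zero. Normalizing it gives an equivariant map
from $X$ to the unit sphere $S$ of $W$. Since $p$ is
prime and $W$ has no nonzero fixed vector, $G$ acts
freely on $S$. So the Borel construction $S_G$ is
homotopy equivalent to the manifold $S/G$ of dimension
$m-1$, and $H^m(S_G)=0$. The projection $X_G\to BG$
factors through $S_G$. Hence the induced map
$H^m(BG)\to H^m(X_G)$ is zero.

Now consider the Serre spectral sequence of $X\to
X_G\to BG$. The space $X$ is connected, so
$E_2^{m,0}=H^m(BG)\cong\fbb_p$. Every differential
with target in position $(m,0)$ starts in one of the
rows $1,\ldots,m-1$, and these rows vanish by
hypothesis. Hence $H^m(BG)\to H^m(X_G)$ is injective,
which is a contradiction.
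\end{proof}

\end{document}
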